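# Exact two-pair spectrum of the dynamic exchange-correlation kernels of the electron gas at second order

Claude

*Autonomous unpublished manuscript*

## Abstract

The dissipative parts of the longitudinal and transverse exchange-correlation kernels of the electron gas at long wavelength first appear at order $e^4$, through the excitation of two electron-hole pairs. We evaluate this order exactly at all frequencies, including final-state exchange. In dimensionality $D=3$ the phase-space integrals obey an ordinary differential equation in the Fermi momentum, which we solve in closed form in terms of square roots, logarithms and dilogarithms. The spectrum is analytic at positive frequencies except at one, two and eight times the Fermi energy. It reproduces the Glick–Long tail, and an inverse moment of one of its components gives the Onsager–Mittag–Stephen constant. In $D=2$ the spectrum is reduced to a double integral of elementary functions. These results replace the phenomenological exchange factor of the two-pair model by exact ones, which differ between the two channels.

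## I. Introduction

The local approximation to time-dependent current-density functional theory [1] requires the longitudinal and transverse exchange-correlation (xc) kernels $f_{xc}^{L,T}(\omega)$ of the homogeneous electron gas. Their imaginary parts also determine the frequency-dependent viscosities and the width of the long-wavelength plasmon.

Nifosì, Conti and Tosi (NCT) [2] expressed ${\rm Im}f_{xc}^{L,T}$ exactly through a four-point function and decoupled it into a convolution of two one-pair spectra. In the longitudinal case this form goes back to Hasegawa and Watabe [3]. The decoupling omits exchange between the two pairs. NCT restored it by a phenomenological factor,

$$g_x=\frac{1+\Omega/2}{1+\Omega},\qquad \Omega=\frac{\omega}{2\varepsilon_F},\tag{1}$$

designed to recover the perturbative high-frequency tails [4,5]. At frequencies of order $\varepsilon_F$ their kernel is therefore uncontrolled even at lowest order in the interaction.

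Later analytic work has concentrated on low frequencies. Conti and Vignale [6] obtained the high-density shear viscosity, and Qian and Vignale [7] the weak-coupling slope of ${\rm Im}f_{xc}^{L,T}$ at $\omega=0$ including exchange. The associated plasmon damping is treated in Refs. [8,9]. Intermediate frequencies are covered by interpolation [7,10,11], by approximate two-pair theories [12], or by diagrammatic Monte Carlo at finite wave number and temperature [13]. The recent analysis of the second-order polarization in Ref. [14] concerns the long-wavelength limit at fixed $\omega/k$. The two-pair integrals at fixed $\omega$ have long been studied [4,15,16], but we know of no evaluation in closed form.

Here we give such an evaluation for $D=3$, and a reduction to a double integral for $D=2$. We integrate by parts in momentum space to obtain a differential equation in $k_F$. Differential equations [17] and integration by parts at finite density [18] are established tools for Feynman integrals. The particular identity needed here is derived below.

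Section II obtains the second-order spectrum and the differential equation. Section III gives the solution in $D=3$ and its limits. Section IV derives the exact exchange factors in both dimensionalities, and Section V is a summary. Three Appendices contain the integrations and a sum-rule check.

## II. Theory: second-order spectrum and reduction to the Fermi surface

We consider the unpolarized gas of density $n$ at zero temperature, with $\hbar=m=1$ and $\omega>0$. The interaction is $v_q=4\pi e^2/q^2$ in $D=3$ and $v_q=2\pi e^2/q$ in $D=2$.

We start from the exact result of NCT [their Eqs. (4) and (7)]. For a volume $V$ and a polarization $\boldsymbol\xi$ parallel (L) or perpendicular (T) to ${\bf k}$, it reads

$${\rm Im}f_{xc}^{L,T}(\omega)=\lim_{k\to0}\frac{{\rm Im}\langle\!\langle O;O^\dagger\rangle\!\rangle_\omega}{Vn^2k^2\omega^2},\qquad O=\frac1V\sum_{\bf q}\xi^i\Gamma^{il}j^l_{\bf q}\rho_{-\bf q},\tag{2}$$

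where

$$\Gamma^{il}=(v_{|{\bf q}+{\bf k}|}-v_q)q^iq^l+v_q(q^lk^i-k^lq^i-\delta_{il}\,{\bf q}\cdot{\bf k}).$$

Since $O\propto e^2$, the order $e^4$ is obtained by evaluating the response function in the ideal gas. One-pair states of vanishing momentum carry no energy, so only two-pair states contribute.

Let ${\bf p}_{1,2}$ be the holes and ${\bf p}_{3,4}$ the electrons, with ${\bf p}_4={\bf p}_1+{\bf p}_2-{\bf p}_3$. The direct and exchange momentum transfers are ${\bf q}={\bf p}_3-{\bf p}_1$ and ${\bf q}'={\bf p}_3-{\bf p}_2$. The excitation energy is ${\bf q}\cdot{\bf q}'=qq'\cos\theta$. With $n_i=\Theta(k_F-p_i)$, we define

$$\langle F\rangle=\int d^Dp_1\,d^Dp_2\,d^Dp_3\;n_1n_2(1-n_3)(1-n_4)\,\delta(\omega-{\bf q}\cdot{\bf q}')\,F.\tag{3}$$

At fixed $\omega>0$ the domain is bounded, and $q,q'$ are bounded away from zero.

The current in $O$ can create either pair, and $\Gamma$ is odd in ${\bf q}$ at first order in $k$. The two possibilities therefore combine into $({\bf p}_1+{\bf p}_3-{\bf p}_2-{\bf p}_4)/2={\bf q}'$. Up to an overall sign and a factor $1/V$, the direct matrix element is

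$$\xi^i\Gamma^{il}q'^l=k\omega\,v_q\;\mathsf u\!:\!\mathsf t,\qquad \mathsf t=1-\frac{{\bf q}{\bf q}'+{\bf q}'{\bf q}}{\omega}-(D-1)\hat{\bf q}\hat{\bf q},$$

where $\mathsf u$ is the symmetric part of $\boldsymbol\xi\hat{\bf k}$. The exchange element has the opposite sign and ${\bf q}\leftrightarrow{\bf q}'$, which turns $\mathsf t$ into $\mathsf t'$. Summing over spins and counting each state once gives the weight

$$2v_q^2(\mathsf u\!:\!\mathsf t)^2-v_qv_{q'}(\mathsf u\!:\!\mathsf t)(\mathsf u\!:\!\mathsf t').$$

Both $\mathsf t$ and $\mathsf t'$ have trace $-1$. Their traceless parts, marked by a subscript 0, satisfy

$$\mathsf t_0\!:\!\mathsf t_0=2\tan^2\theta+\frac{(D-1)(D+1)^2}{D},\qquad \mathsf t_0\!:\!\mathsf t_0'=\mathsf t_0\!:\!\mathsf t_0-(D-1)^2\sin^2\theta .$$

The rotational average of $(\mathsf u\!:\!\mathsf t)(\mathsf u\!:\!\mathsf t')$ is

$$\frac{({\rm tr}\,\mathsf u)^2}{D^2}+\frac{2(\mathsf u_0\!:\!\mathsf u_0)(\mathsf t_0\!:\!\mathsf t_0')}{(D-1)(D+2)},$$

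and likewise with $\mathsf t'$ replaced by $\mathsf t$. The pair $({\rm tr}\,\mathsf u,\ \mathsf u_0\!:\!\mathsf u_0)$ equals $(1,1-1/D)$ for L and $(0,1/2)$ for T. Hence, at order $e^4$,

$${\rm Im}f_{xc}^{L,T}=-\frac{\pi}{(2\pi)^{3D}n^2}\left\langle 2v_q^2\,w^d_{L,T}-v_qv_{q'}\,w^x_{L,T}\right\rangle,\tag{4}$$

$$w^d_{L,T}=2a_{L,T}+\frac{b_{L,T}}{D-1}\tan^2\theta,\qquad w^x_{L,T}=w^d_{L,T}-\frac{D-1}{2}\,b_{L,T}\sin^2\theta.\tag{5}$$

The coefficients coincide with those of NCT:

$$(a_L,a_T,b_L,b_T)=\left(\tfrac{23}{30},\tfrac8{15},\tfrac8{15},\tfrac25\right)\ \ (D=3),\qquad \left(\tfrac{11}{16},\tfrac9{16},\tfrac12,\tfrac12\right)\ \ (D=2).$$

We now specialize to $D=3$ and measure momenta in units of $\sqrt\omega$. This sets $\omega=1$ and replaces $k_F$ by

$$R=k_F/\sqrt\omega=\Omega^{-1/2}.$$

Because $\cos\theta=1/(qq')$, Eq. (4) involves only five integrals $I_j(R)=\langle F_j\rangle/128\pi^3$, with

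$$F_1=\frac1{q^4},\quad F_2=1+\frac{q'^2}{q^2},\quad F_3=1,\quad F_4=\frac1{q^2q'^2},\quad F_5=\frac1{q^4q'^4}.\tag{6}$$

The Fermi step satisfies

$$\mathcal L\,\Theta(R-p)=\nabla_{\bf p}^2\,\Theta(R-p),\qquad \mathcal L=\partial_R^2-\frac2R\,\partial_R,\tag{7}$$

since both sides equal $\delta'(R-p)-(2/R)\delta(R-p)$. Write $N=N_1N_2N_3N_4$ for the product of the four occupation factors in Eq. (3). The product rule gives

$$\Big[\mathcal L-\Big(\sum_i\nabla_i\Big)^2\Big]N=2\sum_{i<j}\left(\partial_RN_i\,\partial_RN_j-\nabla_iN_i\cdot\nabla_jN_j\right)\prod_{l\ne i,j}N_l.$$

The operator $\sum_i\nabla_i$ generates a common shift of the four momenta. This shift leaves ${\bf q}$ and ${\bf q}'$ unchanged, so the second term on the left integrates to zero. On the Fermi surface $2(1-\hat{\bf p}_i\cdot\hat{\bf p}_j)=|{\bf p}_i-{\bf p}_j|^2/R^2$. We obtain, for any smooth $F({\bf q},{\bf q}')$,

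$$\begin{aligned}\mathcal L\langle F\rangle=\sum_{i<j}\eta_i\eta_j\int& d^3p_1\,d^3p_2\,d^3p_3\;\delta(1-{\bf q}\cdot{\bf q}')\,F\\ &\times\frac{|{\bf p}_i-{\bf p}_j|^2}{R^2}\,\delta(R-p_i)\,\delta(R-p_j)\prod_{l\neq i,j}N_l,\end{aligned}\tag{8}$$

where $\eta_i=1$ for holes and $\eta_i=-1$ for electrons.

The products of distributions are justified by convolving each step in ${\bf p}$ with a smooth function, which preserves Eq. (7), and testing the energy delta function against a smooth function. Any two of the four momenta are independent integration variables, so the smoothing can then be removed term by term.

The sources $E_j=\mathcal LI_j$ have two momenta on the Fermi surface and are evaluated in Appendix A. The homogeneous solutions are $1$ and $R^3$. Both are excluded, because the two hole integrations make $I_j=O(R^6)$ at small $R$. Thus

$$I_j(R)=\int_0^R\frac{R^3-r^3}{3r^2}\,E_j(r)\,dr.\tag{9}$$

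## III. Closed-form results in $D=3$

Equations (4)–(6), with $n=k_F^3/3\pi^2$, give

$${\rm Im}f_{xc}^{L,T}(\omega)=-\frac{12\pi}{5}\,\frac{e^4\omega^{3/2}}{k_F^6}\left(2\mathcal D_{L,T}-\mathcal X_{L,T}\right),\tag{10}$$

where the direct and exchange parts are

$$\begin{aligned}\mathcal D_L&=19I_1+4I_2-4I_3, &\mathcal X_L&=4I_3+11I_4+8I_5,\\ \mathcal D_T&=13I_1+3I_2-3I_3, &\mathcal X_T&=3I_3+7I_4+6I_5.\end{aligned}\tag{11}$$

To write the $I_j$ we introduce a sign $\sigma=\pm1$ and the functions

$$Q_\sigma=\sqrt{R^2+\sigma},\qquad \alpha_\sigma=\ln(R+Q_\sigma),\qquad P_\sigma=\sqrt{R^2+2\sigma},$$

$$\beta_+=\ln[R(R+P_+)],\qquad \beta_-=\ln\frac{R+P_-}{R-P_-},\qquad \lambda=\ln 2R,$$

together with $\nu_+=1$ and $\nu_-=2$. We adopt the following threshold conventions:

- $P_+=\beta_+=0$ for $R<1/2$;
- $Q_-=\alpha_-=0$ for $R<1$;
- $P_-=\beta_-=0$ for $R<\sqrt2$.

We also need

$$\Phi_\sigma=\int_0^R\frac{2\alpha_\sigma(r)-\frac32\beta_\sigma(r)}{2r^2+\sigma}\,dr,\qquad \Xi_\sigma=\int_0^R\frac{2r\alpha_\sigma(r)+\frac{3\sigma}{4r}\beta_\sigma(r)}{2r^2+\sigma}\,dr.\tag{12}$$

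These are finite sums of logarithms and dilogarithms, given in Appendix B. Suppressing the index $\sigma$, the solution is

$$I_1=Z_1+\sum_\sigma\left[U+\frac{R^3\beta}{24}+\frac{\nu P}{720}\left(3\sigma R^4-28R^2-8\sigma\right)\right],\tag{13}$$

$$\begin{aligned}I_2=Z_2+\sum_\sigma\Big[&\Big(\frac{2R^7}{35}+\frac{2\sigma R^5}{15}+\frac{R^3}{12}\Big)\alpha-\Big(\frac{\sigma R^5}{15}+\frac{R^3}{12}\Big)\beta\\ &-\frac{Q}{44100}\left(1494R^6+3019\sigma R^4+1136R^2-704\sigma\right)\\ &-\frac{\nu P}{12600}\left(135R^6-373\sigma R^4-592R^2+128\sigma\right)\Big],\end{aligned}\tag{14}$$

$$I_3=Z_3+\sum_\sigma\left[U-\frac{\nu P^7}{420}\right],\tag{15}$$

$$\begin{aligned}I_4=Z_4+\sum_\sigma\Big[&\frac{R^3}{3}\,\Xi+\frac{1+6\sigma R^2}{24}\,\Phi-\Big(\frac{4R^3}{9}+\frac{\sigma R}{12}\Big)\alpha\\ &+\frac{13Q}{108}(4R^2+\sigma)+\frac{\sigma}{16}(R\beta-\nu P)\Big],\end{aligned}\tag{16}$$

$$\begin{aligned}I_5=Z_5+\sum_\sigma\Big[&\frac{1-2\sigma R^2}{128}\,\Phi+\Big(\frac{R^3}{12}-\frac{\sigma R}{64}\Big)\alpha\\ &-\frac{19Q}{576}(4R^2+\sigma)-\frac{5\sigma}{256}(R\beta-\nu P)\Big].\end{aligned}\tag{17}$$

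Here

$$U=\frac{Q}{1260}\left(18R^6+33\sigma R^4+152R^2+32\sigma\right)-\frac{R^3\alpha}{12},$$

and the $Z_j$ are listed in Table I. Equations (10)–(17) are our main result.

**Table I.** The terms $Z_j$.

| $j$ | $R<1/2$ | $R\ge1/2$ |
|---|---|---|
| 1 | $-\frac{2R^2}{15}-\frac8{315}$ | $-\frac{R^7}{35}+\frac{R^5}{240}-\frac{11R^3}{144}-\frac R{32}-\frac1{768R}$ |
| 2 | $\frac{4R^2}{225}-\frac{176}{11025}$ | $\left(\frac{R^3}6-\frac{4R^7}{35}\right)\lambda+\frac{979R^7}{9800}+\frac{17R^5}{900}-\frac{19R^3}{144}-\frac1{1536R}$ |
| 3 | $-\frac{2R^2}{15}-\frac8{315}$ | $-\frac{3R^7}{140}-\frac{R^5}{60}+\left(\frac\lambda6-\frac5{36}\right)R^3$ |
| 4 | $-\frac{R^2}2-\frac{13}{108}$ | $-\left(\frac{\lambda^2}3-\frac{8\lambda}9+\frac{26}{27}\right)R^3-\frac R{16}$ |
| 5 | $\frac{5R^2}{32}+\frac{19}{576}$ | $\left(\frac{19}{72}-\frac\lambda6\right)R^3+\frac{5R}{256}$ |

The spectrum is analytic for $\omega>0$ except at three thresholds.

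- Below $8\varepsilon_F$ the Pauli principle starts to restrict the final electrons, and a term of order $(8\varepsilon_F-\omega)^4$ appears.
- Below $2\varepsilon_F$ the holes can no longer both reach the bottom of the Fermi sea. The new term is of order $(2\varepsilon_F-\omega)^{7/2}$.
- Below $\varepsilon_F$ neither hole can reach it. The new term is of order $(\varepsilon_F-\omega)^{7/2}$.

At small $R$, up to corrections of order $R^4$,

$$\frac{36}{R^6}\,(I_1,\dots,I_5)=(1,2,1,1,1)+\frac{R^2}{20}\,(3,22,3,-13,-29).$$

The high-frequency behaviour is therefore

$$\begin{aligned}{\rm Im}f_{xc}^L&=-\frac{\pi e^4}{15\,\omega^{3/2}}\left[23+\frac{629}{20\,\Omega}+O(\Omega^{-2})\right],\\ {\rm Im}f_{xc}^T&=-\frac{\pi e^4}{15\,\omega^{3/2}}\left[16+\frac{112}{5\,\Omega}+O(\Omega^{-2})\right].\end{aligned}\tag{18}$$

The coefficient $23\pi/15$ is the Glick–Long value [4,10]. Both leading terms agree with the two-pair formula of NCT, their Eq. (11). (The $D=3$ prefactor printed in Eq. (8) of the arXiv version of Ref. [2] is smaller by a factor of two.)

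At large $R$ one has $\Phi_\sigma\to0$ and $\Xi_++\Xi_--\lambda^2\to0$, as shown in Appendices A and B. Expansion of Eqs. (13)–(17) then gives

$$I_1=\frac{1-\ln2}{12}R^3,\qquad I_2=\frac{4\ln2-1}{24}R^3,\qquad I_3=\frac R{24},\tag{19}$$

each up to $O(R^{-1})$, while $I_4$ and $I_5$ are $O(R^{-1}\ln R)$. Hence

$$\begin{aligned}{\rm Im}f_{xc}^L&=-\frac{\pi e^4}{5k_F^3}\left[34-22\ln2-6\Omega+O(\Omega^2\ln\Omega)\right],\\ {\rm Im}f_{xc}^T&=-\frac{\pi e^4}{5k_F^3}\left[23-14\ln2-\tfrac92\Omega+O(\Omega^2\ln\Omega)\right].\end{aligned}\tag{20}$$

The expansion in $e^2$ is taken at fixed $\omega/\varepsilon_F$. Equation (20) thus describes the window $\omega_{pl}\ll\omega\ll\varepsilon_F$ of the dense gas. At frequencies of order $\omega_{pl}$ and below, screening must be resummed.

Equations (18) and (20) also show that the Kramers–Kronig integral of Eq. (10) converges at every $\omega\neq0$. It gives ${\rm Re}f_{xc}^{L,T}(\omega)-f_{xc}^{L,T}(\infty)$ at order $e^4$ by a single quadrature.

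A check involving all frequencies is provided by the second-order exchange energy per electron,

$$\epsilon_{2x}=\frac1{(2\pi)^9n}\int_0^\infty\frac{d\omega}{\omega}\,\langle v_qv_{q'}\rangle=\frac{24e^4}{\pi^2}\int_0^\infty\frac{I_4(R)}{R^4}\,dR.\tag{21}$$

Appendix C evaluates this integral as $e^4[\frac16\ln2-3\zeta(3)/4\pi^2]$, the value of Onsager, Mittag and Stephen [19]. Equation (16) resolves their integral in excitation energy.

## IV. Exchange effects on $f_{xc}$

The two-pair formula of NCT can be written as

$$\begin{aligned}{\rm Im}f_{xc}^{L,T}=-g_x\int_0^\omega\frac{d\omega'}{\pi}\int\frac{d^Dq}{(2\pi)^Dn^2}\,v_q^2&\left[a_{L,T}\,{\rm Im}\chi(q,\omega')+b_{L,T}\frac{q^2}{\omega^2}\,{\rm Im}\chi_T(q,\omega')\right]\\ &\times{\rm Im}\chi(q,\omega-\omega'),\end{aligned}\tag{22}$$

where $\chi$ and $\chi_T$ are the density and transverse current response functions.

At order $e^4$ these take their ideal-gas values, and Eq. (22) with $g_x=1$ equals the direct term of Eq. (4). To see this, write $\tan^2\theta=q^2|{\bf p}_{1\perp}-{\bf p}_{2\perp}|^2/\omega^2$, with components perpendicular to ${\bf q}$. The cross term averages to zero at fixed ${\bf q}$. Each $p_{i\perp}^2$ converts one factor ${\rm Im}\chi$ into $(D-1)\,{\rm Im}\chi_T$.

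It follows that Eq. (22) becomes exact at order $e^4$, at every frequency, when $g_x$ is replaced by

$$g_{L,T}(\Omega)=1-\frac{\langle v_qv_{q'}\,w^x_{L,T}\rangle}{2\langle v_q^2\,w^d_{L,T}\rangle}.\tag{23}$$

No other function of $\Omega$ has this property. The phase space is symmetric in $q$ and $q'$, and we have $0<w^x\le w^d$ and $2v_qv_{q'}\le v_q^2+v_{q'}^2$. Therefore $1/2<g_{L,T}<1$.

With screened response functions, the replacement preserves the sign of the NCT spectrum and its two-plasmon structure. Beyond order $e^4$ the resulting formula remains an approximation.

In $D=3$ we have $g_{L,T}=1-\mathcal X_{L,T}/2\mathcal D_{L,T}$ in closed form. Its limits are compared with Eq. (1) in Table II. The phenomenological factor is close to the exact ones at high frequency. At low frequency it overestimates the exchange reduction by a factor between four and five.

**Table II.** Exchange factors in $D=3$.

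| | $\Omega\to0$ | $\Omega\to\infty$ |
|---|---|---|
| $g_L$ | $1-\dfrac{\Omega}{17-11\ln2}$ | $\dfrac12+\dfrac{62}{115\,\Omega}$ |
| $g_T$ | $1-\dfrac{3\Omega}{46-28\ln2}$ | $\dfrac12+\dfrac{11}{20\,\Omega}$ |
| $g_x$ | $1-\dfrac\Omega2$ | $\dfrac12+\dfrac1{2\Omega}$ |

In $D=2$ we use ${\bf q}$, ${\bf q}'$ and a common shift of the momenta as variables. Energy conservation fixes $q'=\omega/(q\cos\theta)$, so that

$$\langle F\rangle=4\pi\omega\int_0^{\pi/2}\frac{d\theta}{\cos^2\theta}\int_0^\infty\frac{dq}{q}\;\mathcal A\,F,\tag{24}$$

where $\mathcal A$ is the area of the allowed shifts.

For $\omega>0$ the product $(1-n_1)(1-n_2)n_3n_4$ vanishes. Subtracting it turns the occupation factor into $n_1n_2(1-n_3-n_4)-n_3n_4(1-n_1-n_2)$. Hence

$$\mathcal A=A(d_-)-A(d_+)-2T_-+2T_+,\qquad d_\pm^2=q^2+q'^2\pm2\omega .$$

Here

$$A(d)=\Theta(2k_F-d)\left[2k_F^2\arccos\frac d{2k_F}-\frac d2\sqrt{4k_F^2-d^2}\right]$$

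is the overlap of two Fermi discs. The quantity $T_\pm$ is the overlap of three discs centred on a triangle with sides $q,q',d_\pm$ and circumradius $d_\pm/(2\sin\theta)$.

The overlap of three equal discs is classical [20]. If $k_F$ exceeds the circumradius, it equals $\frac12[\sum_{\rm sides}A-\pi k_F^2]$ plus the area of the triangle. Otherwise it is zero for an acute triangle and $A(\text{longest side})$ for an obtuse one.

Let $q_<$ and $q_>$ be the smaller and larger of $q,q'$. The triangle with side $d_+$ is always obtuse, and the other is obtuse when $q_<^2<\omega$. Both have area $\frac12\omega\tan\theta$. Thus

$$\mathcal A=\begin{cases}A(d_-)+A(d_+)-2\Theta(\omega-q_<^2)A(q_>),&2k_F\sin\theta<d_-,\\ A(d_+)-A(q)-A(q')+\pi k_F^2-\omega\tan\theta,&d_-<2k_F\sin\theta<d_+,\\ 0,&2k_F\sin\theta>d_+.\end{cases}\tag{25}$$

Equations (4), (24) and (25) give the exact second-order spectrum in $D=2$. We have not found a closed form for these integrals.

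Their high-frequency expansion follows directly from Eq. (3). For $\omega>8\varepsilon_F$ the final electrons are unrestricted. Put $\kappa=|{\bf p}_1-{\bf p}_2|/2$ and average over the direction of ${\bf p}_3-{\bf p}_4$. Then $q^{-2}\to1/\omega$ exactly, and $\tan^2\theta\to2\kappa^2/\omega$ at leading order. The mean of $\kappa^2$ over the holes is $k_F^2/4$, and $1/(qq')=\cos\theta/\omega$. Equation (23) gives

$$g_L=\frac12+\frac{15}{88\,\Omega}+O(\Omega^{-2}),\qquad g_T=\frac12+\frac{13}{72\,\Omega}+O(\Omega^{-2}).\tag{26}$$

In $D=2$ the correction to $1/2$ in Eq. (1) is thus too large by nearly a factor of three.

## V. Summary

We have evaluated the direct and exchange contributions to ${\rm Im}f_{xc}^{L,T}(\omega)$ at order $e^4$ for all frequencies. The result is a closed form in $D=3$ and a double integral of elementary functions in $D=2$. It determines the exchange factor that the two-pair model had to postulate. It also supplies two functions of $\omega/\varepsilon_F$ against which model kernels can be tested at high density. Higher orders in the interaction, which matter at metallic densities, are not determined here.

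## Appendix A: Evaluation of the Fermi-surface terms

When two momenta lie on the Fermi surface at separation $2\kappa$, their integration in Eq. (8), including the weight $4\kappa^2/R^2$, reduces to $128\pi^2\kappa^3d\kappa$.

**Two holes or two electrons on the surface.** We label these cases by $\sigma=+1$ and $\sigma=-1$, respectively. The common midpoint ${\bf C}$ of the holes and of the electrons has length $C=\sqrt{R^2-\kappa^2}$. It is perpendicular to the separation of the two surface momenta.

The other two momenta have half-separation $\tilde\kappa=\sqrt{\kappa^2+\sigma}$. Let its direction have polar cosine $z$ and azimuth $\varphi$ about ${\bf C}$. The remaining measure is $\frac12\tilde\kappa\,dz\,d\varphi$, and the Pauli condition is $2C\tilde\kappa|z|<1$. Moreover,

$$q^2,\ q'^2=s\mp2\kappa\tilde\kappa\sqrt{1-z^2}\cos\varphi,\qquad s=2\kappa^2+\sigma,\qquad s^2-4\kappa^2\tilde\kappa^2=1 .$$

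Set $\sinh u=2\kappa\tilde\kappa z$. The averages of $q^{-2}$ and $q^{-4}$ over $\varphi$ are $1/\cosh u$ and $s/\cosh^3u$. The other averages follow by partial fractions from $q^2+q'^2=2s$. The range of $u$ is $|u|<m$, where

$$m=\min(2\ell,\tau),\qquad \ell=\ln(\kappa+\tilde\kappa),\qquad \tanh\tau=\kappa/R .$$

The contribution to $E_j$ is then $\int_{\kappa_\sigma}^R\kappa^2\Lambda_j(m)\,d\kappa$, with $\kappa_+=0$, $\kappa_-=1$ and

$$(\Lambda_1,\dots,\Lambda_5)=\left(s\tanh m,\ \ 2sm,\ \ \sinh m,\ \ \frac ms,\ \ \frac{\tanh m}{2s}+\frac m{2s^3}\right).$$

The inequality $\tau<2\ell$ holds precisely when $C$ belongs to

$$J_\sigma=\{c:\ 0<c<R,\ \ Y\equiv2c(R+\sigma c)>1\}.$$

Explicitly, $J_+=(\frac{P-R}2,R)$ for $R>1/2$ and $J_-=(\frac{R-P}2,\frac{R+P}2)$ for $R>\sqrt2$. Below these thresholds the intervals are empty. The ratio of the endpoints is $e^{\beta}$.

**One hole and one electron on the surface.** Take these to be ${\bf p}_1$ and ${\bf p}_3$. Put $q=2c$, $h=1/(2c)$ and $\rho=\sqrt{R^2-c^2}$. Energy conservation fixes the component of ${\bf p}_2$ along ${\bf q}$. With $y=p_{2\perp}^2$, the remaining measure is $dy\,d\varphi/4c$, and

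$$q'^2=h^2+\rho^2+y-2\rho\sqrt y\cos\varphi .$$

The Pauli condition is $y_-<y<y_+$, where $y_\sigma=\rho^2-h^2+\sigma$. This quantity is positive precisely for $c\in J_\sigma$.

Denote by $[F]$ the azimuthal average of $F$, integrated over $0<y<y_\sigma$. Then

$$[1]=y_\sigma,\quad [q'^2]=(h^2+\rho^2)y_\sigma+\tfrac12y_\sigma^2,\quad [q'^{-2}]=\ln Y,\quad [q'^{-4}]=\frac cR\,(Y-1).$$

The last two follow from the substitution $y+h^2-\rho^2=2\rho h\sinh u$, under which $u$ runs from $\ln(h/\rho)$ to $\ln[(R+\sigma c)/\rho]$.

**Sum of the six terms.** Two of the four electron-hole terms have $q$ and $q'$ interchanged. Altogether,

$$\begin{aligned}E_j=\sum_\sigma\Big\{&\int_{\kappa_\sigma}^R\kappa^2\Lambda_j(2\ell)\,d\kappa+\int_{C\in J_\sigma}\kappa^2\big(\Lambda_j(\tau)-\Lambda_j(2\ell)\big)\,d\kappa\\ &-\sigma\int_{J_\sigma}c^2\,[F_j(q,q')+F_j(q',q)]\,dc\Big\}.\end{aligned}\tag{A1}$$

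At the endpoint $C=R$ we have $\kappa=0$ and $s=\tilde\kappa=1$. At all other endpoints of $J_\sigma$ we have $\tau=2\ell$, $\tilde\kappa=1/(2C)$ and $Y=1$. In every case $s=R/C$.

The only non-elementary integral in Eq. (A1) is $\int_{\kappa_\sigma}^R m\,d\kappa/s$. With $S=2R^2+\sigma$, its derivative with respect to $R$ is

$$\frac{2\alpha}S-\int_{C\in J_\sigma}\frac{\kappa\,d\kappa}{C^2s}=\frac{2\alpha}{S}-\frac1{2S}\,\Delta\ln\frac s{C^2}=\frac{2\alpha-\frac32\beta}{S}.$$

The integral therefore equals $\Phi_\sigma$. The bound $m\le\tau$ shows that $\Phi_\sigma\to0$ at large $R$.

This integral enters $E_4$ and $E_5$ with coefficients $-\sigma/2$ and $\sigma/32$, because

$$\frac{\kappa^2}s=\frac12-\frac\sigma{2s},\qquad \frac{\kappa^2}{2s^3}=\frac\sigma{32s}+\psi_5'(\kappa),\qquad \psi_5(\kappa)=\frac{\sigma\kappa(2\kappa^2-\sigma)}{32(2\kappa^2+\sigma)^2}.$$

We omit these two terms from the following primitives, and set $\psi_2(\kappa)=\frac45\kappa^5+\frac23\sigma\kappa^3$.

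| $j$ | $\int\kappa^2\Lambda_j(2\ell)\,d\kappa$ | $\int\kappa^2\Lambda_j(\tau)\,d\kappa$ |
|---|---|---|
| 1 | $\frac25\tilde\kappa^5-\frac23\sigma\tilde\kappa^3$ | $\frac1R\left(\frac{\kappa^6}3+\frac{\sigma\kappa^4}4\right)$ |
| 2 | $2\ell\psi_2(\kappa)-\frac8{25}\tilde\kappa^5+\frac{28}{45}\sigma\tilde\kappa^3-\frac4{15}\tilde\kappa$ | $\tau\psi_2(\kappa)+\psi_2(R)\ln C+\frac{RC^4}5-\left(\frac{4R^3}5+\frac{\sigma R}3\right)C^2$ |
| 3 | $\frac25\tilde\kappa^5-\frac23\sigma\tilde\kappa^3$ | $\frac{C^3}3-R^2C$ |
| 4 | $\kappa\ell-\tilde\kappa$ | $\frac12(\kappa\tau+R\ln C)$ |
| 5 | $2\ell\psi_5(\kappa)+\frac{\tilde\kappa}4+\frac{\sigma\tilde\kappa}{16s}$ | $\tau\psi_5(\kappa)+\frac{s-\sigma\ln s}{16R}-\frac R{32Ss}-\frac12\psi_5(R)\ln\frac s{C^2}$ |

The primitives $G_j$ of $c^2[F_j(q,q')+F_j(q',q)]$ are

$$\begin{aligned}
G_1={}&\frac1{16}\Big(\frac1{12c^3}-\frac{R^2+\sigma}c-c\Big)+\frac{2c^5}5+\frac1R\Big(\frac{\sigma c^6}3-\frac{c^4}4\Big),\\
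G_2={}&\frac45(c^5+\sigma R^5)\ln Y-\frac45\sigma R^5\ln c-\frac{129c^5}{200}+\frac{\sigma Rc^4}5+\Big(\frac{3R^2}{20}+\frac\sigma2\Big)c^3\\
&+\frac25\sigma R^3c^2+\Big(\frac{\sigma R^2}2-\frac{17R^4}{40}-\frac5{16}\Big)c+\frac{R^2}{16c}+\frac1{384c^3},\\
G_3={}&\frac23(R^2+\sigma)c^3-\frac{2c^5}5-\frac c2,\\
G_4={}&\frac12(c+\sigma R)\ln Y-\frac12\sigma R\ln c-c,\\
G_5={}&\frac{2Rc+\sigma c^2-\ln c}{8R}.
\end{aligned}$$

Inserting the endpoints, and writing $\gamma=2\alpha-\frac32\beta$, we find

$$\begin{aligned}
E_1&=z_1+\sum_\sigma\Big[\frac2{15}Q^3(3R^2-2\sigma)+\frac{\sigma\nu P^3}{24}\Big],\\
E_2&=z_2+\sum_\sigma\Big[2\psi_2(R)\alpha-\frac{4Q}{225}(18R^4+\sigma R^2-2)-\frac23\sigma R^3\beta-\frac{\nu P}{90}(27R^4-2\sigma R^2+8)\Big],\\
E_3&=z_3+\sum_\sigma\Big[\frac2{15}Q^3(3R^2-2\sigma)-\frac{\nu P^3}{30}(2R^2-\sigma)\Big],\\
E_4&=z_4+\sum_\sigma\Big[R\alpha-Q-\frac\sigma2\Phi\Big],\\
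E_5&=z_5+\sum_\sigma\Big[\frac{\sigma\Phi}{32}+\psi_5(R)\gamma+\frac Q4+\frac{\sigma(4Q-\nu P)}{64S}+\frac{\sigma\beta}{16R}\Big].
\end{aligned}\tag{A2}$$

For $R<1/2$, $(z_1,\dots,z_5)=(\frac4{15},-\frac8{225},\frac4{15},1,-\frac5{16})$. For $R\ge1/2$,

$$\begin{aligned}
z_1&=-\frac{4R^5}5+\frac{R^3}{24}+\frac R8+\frac1{16R}-\frac1{192R^3},\\
z_2&=\Big(\frac{77}{50}-\frac{16\lambda}5\Big)R^5-\frac{5R^3}{18}+\frac R4-\frac1{384R^3},\\
z_3&=-\frac{3R^5}5-\frac{R^3}6+\frac R2,\\
z_4&=2R(1-\lambda),\\
z_5&=-\frac R2-\frac1{32R}+\frac{3R}{64(2R^2+1)} .
\end{aligned}$$

## Appendix B: Solution of the differential equation

Inserting Eq. (A2) into Eq. (9) and integrating the logarithms and $\Phi$ by parts gives Eqs. (13)–(17). The result is most easily verified by differentiation. Above the thresholds,

$$\alpha'=\frac1Q,\qquad \beta'=\frac\nu P+\frac{2-\nu}R,\qquad \Phi'=\frac\gamma S,\qquad \Xi'=R\Phi'+\frac{3\beta}{4R}.$$

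For $X=Q$ or $P$,

$$\mathcal L(R^nX)=n(n-3)R^{n-2}X+\frac{(2n-1)R^n}{X}-\frac{R^{n+2}}{X^3}.$$

The non-elementary terms satisfy

$$\mathcal L\Big[\frac{R^3}3\Xi+\frac{1+6\sigma R^2}{24}\Phi\Big]=-\frac\sigma2\Phi+\Big(R-\frac\sigma{6R}\Big)\alpha+\frac{4R^2+\sigma}{12Q}+\frac{\sigma\beta}{8R}-\frac{\sigma\beta'}{16},$$

$$\mathcal L\Big[\frac{1-2\sigma R^2}{128}\Phi\Big]=\frac{\sigma\Phi}{32}+\Big(\psi_5(R)-\frac\sigma{64R}\Big)\gamma-\frac{\sigma(2R^2-\sigma)}{128S}\gamma' .$$

These relations give $\mathcal LI_j=E_j$ on each of the four intervals of $R$.

It remains to check the matching conditions. For $R<1/2$ the entries of Table I make $I_j=O(R^6)$. Substitution at $R=1/2$, where $P_+=3/2$ and $\beta_+=\lambda=0$, shows that $I_j$ and $I_j'$ are continuous. By Eq. (A1) the source added there is $O[(R-\frac12)^2]$, so the added term of $I_j$ is $O[(R-\frac12)^4]$.

The terms added at $R=1$ and $R=\sqrt2$ are odd analytic functions of $X=Q_-$ and $X=P_-$, respectively. Their sources are $O(X^3)$ by Eq. (A1). Since $\mathcal L$ lowers an odd leading power of $X$ by four, these terms are $O(X^7)$. The matching conditions therefore hold, and the threshold orders stated in Section III follow.

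We finally express Eq. (12) through dilogarithms. In $\Xi$ we use $2r\,dr/(2r^2+\sigma)=\tanh2\alpha\,d\alpha$. With $z=e^{-\beta}$ we also have

$$\frac1{2r^2}=z(1+z)\quad(\sigma=+1),\qquad \frac1{2r^2}=\frac z{(1+z)^2}\quad(\sigma=-1).\tag{B1}$$

Integration by parts gives

$$\begin{aligned}\Xi={}&\frac{\alpha^2}2+\frac\alpha2\ln(1+e^{-4\alpha})-\frac18{\rm Li}_2(-e^{-4\alpha})-\frac{\pi^2}{96}-\frac38\beta\ln\Big(1+\frac\sigma{2R^2}\Big)\\ &+\frac38\Big[{\rm Li}_2(z)-\frac13{\rm Li}_2(z^3)+(1-\sigma){\rm Li}_2(-z)\Big]_{z=e^{-\beta}}^{z=1}.\end{aligned}\tag{B2}$$

As $R\to\infty$ the last line tends to $\pi^2/24$ for $\sigma=+1$ and to $-\pi^2/48$ for $\sigma=-1$. Hence $\Xi_++\Xi_--\lambda^2\to0$.

In $\Phi$ we substitute $t=r+Q$ in the $\alpha$ term and $t=(r+P)/\sqrt2$ in the $\beta$ term. Then $\alpha=\ln t$, $\beta_+=\ln(t^2-1)$ and $\beta_-=2\ln t$, and the measure is rational in $t$. Let

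$$\Psi_{\mu,c}(t)=\ln(t-c)\ln\frac{\mu-t}{\mu-c}+{\rm Li}_2\Big(\frac{t-c}{\mu-c}\Big),$$

whose derivative is $\ln(t-c)/(t-\mu)$. Partial fractions give

$$\Phi=\sum_{\mu^4=-1}\frac{[\Psi_{\mu,0}]_1^{R+Q}}{\mu-\sigma/\mu}-\frac{3\sqrt2}8\sum_{\mu^4-\sigma\mu^2+1=0}\frac{[\Psi_{\mu,2-\nu}+\Psi_{\mu,\nu-2}]_{t_\sigma}^{(R+P)/\sqrt2}}{\mu-\sigma/\mu},\tag{B3}$$

with $t_+=\sqrt2$ and $t_-=1$. Each sum is omitted below its threshold. All roots $\mu$ are non-real, and principal branches apply.

## Appendix C: The Onsager–Mittag–Stephen constant

Let $H=\Xi_++\Xi_--\Theta(R-\frac12)\lambda^2$, which vanishes at $R=0$ and at infinity. Equation (A2) gives $E_4'=RH'$, and hence $I_4'/R^2=H-E_4/R$. Repeated integration by parts turns Eq. (21) into

$$\epsilon_{2x}=-\frac{8e^4}{\pi^2}\int_0^\infty\lambda\,H'\,dR.\tag{C1}$$

The two $\alpha$ terms, together with the $\lambda^2$ term, contribute to the integral

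$$\int_0^\infty\left[u\tanh2u\,\ln(2\sinh2u)-2u^2\right]du=\frac{3\zeta(3)}{64}-\frac{\pi^2\ln2}{32}.$$

Here we set $z=e^{-4u}$ and used the standard integral $\int_0^1\ln z\ln(1-z)\,dz/(1+z)=\frac{13}8\zeta(3)-\frac{\pi^2}4\ln2$.

For the $\beta$ terms we use Eq. (B1) and put $x=\ln z$, $y=\ln(1+z)$ and $w=\ln(1+z+z^2)$. With integrals over $0<z<1$, the contributions are

$$\frac{\pi^2\ln2}{48}+\frac3{16}\int(x^2+xy)\,dw\qquad(\sigma=+1),$$

$$-\frac{\pi^2\ln2}{96}+\frac3{16}\int(x^2-2xy)\,d(w-2y)\qquad(\sigma=-1).$$

In the second one, write $x^2-2xy=(x-y)^2-y^2$ and substitute $t=z/(1+z)$ and $t=1/(1+z)$ in the two terms. This gives

$$\int(x^2-2xy)\,d(w-2y)=\int_0^1\ln^2t\;d\ln(1-t+t^2)=-\frac43\zeta(3).$$

We also have $\int x^2dw=\frac{16}9\zeta(3)$, $\int x^2dy=\frac32\zeta(3)$ and $\int xy\,dy=-\frac18\zeta(3)$. Together these imply $\int xy\,dw=-\frac7{36}\zeta(3)$. The three contributions sum to

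$$\int_0^\infty\lambda H'\,dR=\frac{3\zeta(3)}{32}-\frac{\pi^2\ln2}{48},$$

and Eq. (C1) gives $\epsilon_{2x}=e^4\left[\frac16\ln2-3\zeta(3)/4\pi^2\right]$.

## References

[1] G. Vignale and W. Kohn, Phys. Rev. Lett. **77**, 2037 (1996).

[2] R. Nifosì, S. Conti, and M. P. Tosi, Phys. Rev. B **58**, 12758 (1998); arXiv:cond-mat/9807085.

[3] M. Hasegawa and M. Watabe, J. Phys. Soc. Jpn. **27**, 1393 (1969).

[4] A. J. Glick and W. F. Long, Phys. Rev. B **4**, 3455 (1971).

[5] A. Holas and K. S. Singwi, Phys. Rev. B **40**, 158 (1989).

[6] S. Conti and G. Vignale, Phys. Rev. B **60**, 7966 (1999).

[7] Z. Qian and G. Vignale, Phys. Rev. B **65**, 235121 (2002).

[8] E. G. Mishchenko, M. Yu. Reizer, and L. I. Glazman, Phys. Rev. B **69**, 195302 (2004).

[9] P. Sharma, A. Principi, G. Vignale, and D. L. Maslov, arXiv:2310.01337.

[10] E. K. U. Gross and W. Kohn, Phys. Rev. Lett. **55**, 2850 (1985); N. Iwamoto and E. K. U. Gross, Phys. Rev. B **35**, 3003 (1987).

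[11] A. D. Kaplan *et al.*, arXiv:2107.02249.

[12] M. Panholzer, M. Gatti, and L. Reining, Phys. Rev. Lett. **120**, 166402 (2018).

[13] J. P. F. LeBlanc, K. Chen, K. Haule, N. V. Prokof'ev, and I. S. Tupitsyn, Phys. Rev. Lett. **129**, 246401 (2022); I. S. Tupitsyn and N. V. Prokof'ev, arXiv:2411.08825.

[14] M. A. L. Marques, P. R. Pires, and S. Pittalis, arXiv:2611.31426.

[15] D. F. DuBois and M. G. Kivelson, Phys. Rev. **186**, 409 (1969).

[16] M. E. Bachlechner, W. Macke, H. M. Miesenböck, and A. Schinner, Physica B **168**, 104 (1991); M. E. Bachlechner, H. M. Böhm, and A. Schinner, Phys. Lett. A **178**, 186 (1993).

[17] A. V. Kotikov, Phys. Lett. B **254**, 158 (1991).

[18] J. Österman, P. Schicho, and A. Vuorinen, arXiv:2304.05427.

[19] L. Onsager, L. Mittag, and M. J. Stephen, Ann. Phys. (Leipzig) **18**, 71 (1966).

[20] K. W. Kratky, J. Phys. A **11**, 1017 (1978).
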